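\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage[round,authoryear]{natbib}
\usepackage{sectsty}
\sectionfont{\centering\normalfont\scshape}
\subsectionfont{\centering\normalfont}

\newtheorem{lemma}{{\sc Lemma}}
\newtheorem{prop}{{\sc Proposition}}
\newtheorem{theorem}{{\sc Theorem}}
\newtheorem{defn}{{\sc Definition}}
\newtheorem{example}{{Example}}
\newenvironment{proof}{\noindent {\bf \sl Proof\/}:\enspace}
{\hfill $\blacksquare$ \vspace{12pt}}
\newcommand{\E}{\mathbb{E}}

\title{{\Large {\bf One price for two complementary goods: a short proof}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A buyer wants two divisible goods in a fixed {\it ratio}, and she privately knows both this ratio and her value. Malik and Paramahamsa proved that a {\it posted price} maximizes revenue if the revenue curve of each ratio is strictly concave and its peak moves down as the ratio rises. We give a short proof, which bounds every revenue curve by its tangent at one common price and averages. It needs no characterization of incentive compatibility, no rounding and no ironing. Their other two optimality results follow from the same lemma, and the tangents also give a necessary and sufficient condition for a posted price to be optimal.
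\end{abstract}

\section{Introduction}

A computing job may need processors and memory in a proportion that only the customer knows. A seller of both can charge every customer the same amount for the bundle she needs, or can try to earn more with a menu of bundles of different shapes and sizes. When is the single price enough?

\citet{MP} pose this as a mechanism design problem in which the type is a {\it value} and a {\it ratio}. Their main theorem says that a {\sc posted price} is optimal if each ratio has a strictly concave revenue curve and higher ratios have lower monopoly prices. Their proof improves an arbitrary mechanism in stages. They remove wasted allocations, characterize incentive compatibility, and pass to a virtual surplus program. They then round the allocation to one threshold per ratio, and iron the thresholds in three cases.

We leave the mechanism unchanged and bound its revenue directly. The buyers of any one ratio face, in effect, a random price, and its mean rises with the ratio. We draw the tangent to each ratio's revenue curve at the best uniform price $\rho^*$. The slopes average to zero because $\rho^*$ is best, and they pass from positive to negative because the monopoly prices fall. The gain over posting $\rho^*$ is at most the covariance of the slope with the mean price, and this covariance cannot be positive.

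Using the same point of tangency for all ratios is what removes both the rounding and the ironing. The complete proof is Lemma \ref{lem:random}, a form of the envelope formula, followed by Section \ref{sec:proof1}. It identifies the optimal price and uses no continuity of the density. We also recover the other two optimality results of \citet{MP}, and find the exact condition under which one price is optimal when the revenue curves are strictly concave and differentiable.

\subsection{Related Literature}

The model, Theorems \ref{theo:B} and \ref{theo:Bprime}, and Propositions \ref{prop:ic} and \ref{prop:ind} are due to \citet{MP}; we follow their arXiv version. Theirs is the only earlier proof of Theorem \ref{theo:B} that we know. Our mean price is the threshold in their rounding lemma (their Lemma 3), which applies concavity at that threshold, separately for each ratio. \citet{DHP} had already used concavity with the utility of the highest value held fixed, to show that deterministic pricing is optimal for a buyer with finitely many possible demands.

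\citet{FGKK} and \citet{DGSSW} use duality to solve problems in which the type is a value and an element of a finite ordered set. The ordering of expected prices appears in that work, and our slopes play the role of dual variables. \citet{BCW} give a necessary and sufficient condition for a single price to be optimal in sequential screening; Proposition \ref{prop:exact} is in that spirit. \citet{HH} obtain pure bundling from a stochastic ordering of conditional distributions, whereas the theorem here orders only their monopoly prices. \citet{P26} and \citet{KSY} give integral tests for posted pricing in other multidimensional models.

Two of our tools are classical. The representation of a one-dimensional mechanism as a random price goes back to \citet{Myerson} and \citet{RZ}; we include its proof. The way we sign the covariance is the usual single-crossing proof of Chebyshev's integral inequality.

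\section{The model}

The seller owns one unit of each of two divisible goods and has no costs. The buyer has a private type $(v,k)\in V\times K$, where $V=[0,1]$ and $K=(0,1]$. If she receives quantities $a_1,a_2\in[0,1]$ and pays $t\in\mathbb{R}$, her utility is
$$U_{(v,k)}(a_1,a_2,t):=v\min\left\{\frac{a_1}{k},a_2\right\}-t.$$
Types have a distribution $G$ with a strictly positive density $g$. We write $G(v|k)$ and $g(v|k)$ for the conditional distribution and density of the value, $G_v$ for its marginal distribution, and $g_k$ for the marginal density of the ratio. The symbol $\E_k$ denotes the average over $k$ with respect to $g_k$.

The revenue curve of ratio $k$ and the overall revenue curve are
$$R(v|k):=v\big(1-G(v|k)\big),\qquad \bar R(v):=v\big(1-G_v(v)\big)=\E_k R(v|k).$$
Throughout, $\rho^*$ is a maximizer of $\bar R$. It exists and lies in $(0,1)$, because $\bar R$ is continuous, zero at $0$ and $1$, and positive in between.

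\section{Optimal Mechanism}

A mechanism is a pair of measurable maps $f=(f_1,f_2):V\times K\to[0,1]^2$ and $p:V\times K\to\mathbb{R}$, which give the quantities and the payment for each report.

\begin{defn}
Let $u(v,k):=U_{(v,k)}(f(v,k),p(v,k))$. The mechanism $(f,p)$ is {\bf individually rational (IR)} if $u\ge0$. It is {\bf incentive compatible (IC)} if for every type $(v,k)$,
\begin{equation}\label{eq:ic}
u(v,k)=\max_{(v',k')\in V\times K}U_{(v,k)}\big(f(v',k'),p(v',k')\big).
\end{equation}
\end{defn}

The revenue from ratio $k$ is $\pi(k):=\int_0^1p(v,k)g(v|k)\,dv$, and total revenue is $\Pi(f,p):=\E_k\pi(k)$. An IC and IR mechanism is {\bf optimal} if no other IC and IR mechanism has higher revenue.

\subsection{Simple Mechanisms}

\begin{defn}
Let $\psi:K\to V$ satisfy $\frac{k}{k'}\psi(k')\le\psi(k)\le\psi(k')$ whenever $k<k'$. The {\sc ratio-dependent posted price} mechanism with prices $\psi$ assigns the outcome $(k,1,\psi(k))$ to type $(v,k)$ if $v>\psi(k)$, and the outcome $(0,0,0)$ otherwise. It is a {\sc posted price} mechanism if $\psi$ is constant.
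\end{defn}

A {\sc posted price} $\rho$ earns $\bar R(\rho)$. It is IC and IR, since truthful reporting gives $(v-\rho)^+$ and no bundle is worth more than $v$. The general case is not needed for Theorem \ref{theo:B}, and is proved in Appendix \ref{sec:app}.

\begin{prop}\label{prop:ic}
Every {\sc ratio-dependent posted price} mechanism satisfies IC and IR.
\end{prop}

\subsection{Main Results}

\begin{defn}
$G$ satisfies {\sc Condition A} if $R(\cdot|k)$ is strictly concave for every $k$. In that case let $m(k)$ be its unique maximizer.\footnote{\citet{MP} write $\phi_k^{-1}(0)$ for $m(k)$. It is the zero of the virtual value $\phi(v,k)=v-\frac{1-G(v|k)}{g(v|k)}$, since $R'(v|k)=-\phi(v,k)g(v|k)$.} $G$ satisfies {\sc Condition B} if, in addition, $m$ is strictly decreasing.
\end{defn}

\begin{theorem}\label{theo:B}
Under {\sc Condition B}, the {\sc posted price} mechanism with price $\rho^*$ is optimal.
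\end{theorem}

\begin{defn}
$G$ satisfies {\sc Condition B$^\prime$} if it satisfies {\sc Condition A} and $\frac{k}{k'}m(k')\le m(k)\le m(k')$ whenever $k<k'$.
\end{defn}

\begin{theorem}\label{theo:Bprime}
Under {\sc Condition B$^\prime$}, the {\sc ratio-dependent posted price} mechanism with prices $\psi=m$ is optimal.
\end{theorem}

\subsection{Revenue Bound}

\subsubsection{IC Mechanisms as Random Prices}

The next lemma is all that we need to know about mechanisms. In it, $\E$ is the expectation over the random price, with $k$ fixed.

\begin{lemma}\label{lem:random}
Let $(f,p)$ be IC and IR. There are random variables $P_k\in[0,1]$, $k\in K$, such that
$$\pi(k)\le\E\,R(P_k|k)\ \text{ for all $k$},\qquad\text{and}\qquad \mu(k):=\E P_k\ \text{ is nondecreasing in $k$}.$$
\end{lemma}

\begin{proof}
The utility of any fixed outcome is nonincreasing in $k$, and does not depend on $k$ when $v=0$. By (\ref{eq:ic}), $u(1,k)$ is therefore nonincreasing in $k$, and $u(0,k)$ is a constant $u_0$. IR gives $u_0\ge0$.

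Fix $k$ and let $x(v):=\min\{f_1(v,k)/k,\,f_2(v,k)\}\in[0,1]$. For $v<v'$, IC gives
$$(v'-v)\,x(v)\le u(v',k)-u(v,k)\le(v'-v)\,x(v').$$
So $x$ is nondecreasing and, by Riemann sums, $u(v,k)=u_0+\int_0^vx(t)\,dt$. Let $P_k\in[0,1]$ have the right-continuous version of $x$ as its distribution function on $[0,1)$, with the remaining mass at $1$. Then $x(v)=\Pr(P_k<v)$ for almost every $v$, and hence
$$u(v,k)=u_0+\E(v-P_k)^+\quad\text{for all }v.$$
At $v=1$ this reads $\mu(k)=1+u_0-u(1,k)$, which is nondecreasing in $k$. Also, for almost every $v$,
$$p(v,k)=v\,x(v)-u(v,k)=\E\big[P_k\mathbf{1}\{P_k<v\}\big]-u_0.$$
Integrating against $g(v|k)$ gives $\pi(k)=\E\,R(P_k|k)-u_0$.
\end{proof}

\subsubsection{Proof of Theorem \ref{theo:B}.}\label{sec:proof1}

Let $s(k):=R'(\rho^*|k)$. The first-order condition for $\rho^*$ and concavity give\footnote{\label{fn:slope}Differentiability is not needed. Concave functions from $[0,1]$ to $[0,1]$ have slopes at most $1/\delta$ in absolute value on $[\delta,1-\delta]$. By bounded convergence, the left and right derivatives of $R(\cdot|k)$ at $\rho^*$ thus average to those of $\bar R$, which are $\ge0$ and $\le0$ respectively. So some convex combination of the two, with weights independent of $k$, has mean zero. Taking it as $s(k)$ gives (\ref{eq:tangent}).}
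\begin{equation}\label{eq:tangent}
\E_k\,s(k)=0,\qquad R(v|k)\le R(\rho^*|k)+s(k)(v-\rho^*)\quad\text{for all }v,k.
\end{equation}
Take any IC and IR mechanism. Put $v=P_k$ in (\ref{eq:tangent}), apply Lemma \ref{lem:random}, and average over $k$. Since $s$ has mean zero, we may replace $\rho^*$ in the linear term by any constant $c$:
\begin{equation}\label{eq:bound}
\Pi(f,p)\ \le\ \bar R(\rho^*)+\E_k\big[s(k)\big(\mu(k)-c\big)\big].
\end{equation}

If $s(k)>0>s(k')$, then concavity gives $m(k)\ge\rho^*\ge m(k')$. {\sc Condition B} then forces $k<k'$, so $\mu(k)\le\mu(k')$. Choose $c:=\sup\{\mu(k):s(k)>0\}$, with $c:=0$ if this set is empty. Then $\mu\le c$ where $s>0$, and $\mu\ge c$ where $s<0$. The last term of (\ref{eq:bound}) is therefore at most zero, and $\Pi(f,p)\le\bar R(\rho^*)$. The {\sc posted price} $\rho^*$ attains this bound. \hfill$\blacksquare$

\subsubsection{Proof of Theorem \ref{theo:Bprime}.}

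By Lemma \ref{lem:random}, every IC and IR mechanism has $\pi(k)\le R(m(k)|k)$ for all $k$. {\sc Condition B$^\prime$} says that $\psi=m$ defines a {\sc ratio-dependent posted price} mechanism. This mechanism is IC and IR by Proposition \ref{prop:ic}, and it attains the bound for every $k$. \hfill$\blacksquare$

\subsubsection{On the sufficient condition of Theorem \ref{theo:B}}

The monotonicity of $m$ served only to sign the last term of (\ref{eq:bound}). Asking exactly when that term is nonpositive gives a characterization, which is proved in Appendix \ref{sec:app}.

\begin{prop}\label{prop:exact}
Suppose {\sc Condition A} holds and each $R(\cdot|k)$ is differentiable on $(0,1)$. A {\sc posted price} mechanism is optimal if and only if
\begin{equation}\label{eq:exact}
\int_\kappa^1R'(\rho^*|k)\,g_k(k)\,dk\le0\quad\text{for all }\kappa\in(0,1).
\end{equation}
\end{prop}

In words, no upper segment $\{k>\kappa\}$ of the market may have a monopoly price above $\rho^*$. This can hold when $m$ is not monotone.

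\begin{example}\normalfont
Let $g(v,k)=\frac23\big(v+1-\frac12\sin2\pi k\big)$. The density increases in $v$, so {\sc Condition A} holds. We have $\bar R(v)=\frac13v(1-v)(3+v)$, so $\rho^*=\frac{\sqrt{13}-2}{3}>\frac12$. Further,
$$R(v|k)\,g_k(k)=\bar R(v)-\tfrac13v(1-v)\sin2\pi k,\qquad R'(\rho^*|k)\,g_k(k)=\tfrac13(2\rho^*-1)\sin2\pi k.$$
Thus $m(\frac34)<m(1)=\rho^*<m(\frac14)$, and neither theorem applies. But $\int_\kappa^1\sin2\pi k\,dk=\frac{\cos2\pi\kappa-1}{2\pi}\le0$, so the {\sc posted price} $\rho^*$ is optimal.
\end{example}

\subsubsection{Independent types}

The remaining result of \citet{MP} does not assume concavity.

\begin{prop}\label{prop:ind}
If $v$ and $k$ are independent, then the {\sc posted price} $\rho^*$ is optimal.
\end{prop}

\begin{proof}
Here $R(\cdot|k)=\bar R$, so Lemma \ref{lem:random} gives $\pi(k)\le\E\,\bar R(P_k)\le\bar R(\rho^*)$ for every $k$.
\end{proof}

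\section{Concluding Remarks}

The proof of Theorem \ref{theo:B} uses little of the Leontief form. It needs only that an allocation is worth $v$ times a number in $[0,1]$ that is nonincreasing in $k$, and that every ratio has a bundle for which this number is $1$. It therefore applies unchanged to any number of perfect complements, provided the buyers' requirements increase coordinatewise with $k$ and can each be met. It does not address requirements that are only partially ordered, or several competing buyers.

\appendix

\section{Appendix: Omitted Proofs}\label{sec:app}

\subsection{Proof of Proposition \ref{prop:ic}.}

Truthful reporting gives type $(v,k)$ the utility $(v-\psi(k))^+\ge0$. So IR holds, and she does not prefer $(0,0,0)$. For any $k'$, let $\theta:=\min\{k'/k,1\}$. The two inequalities imposed on $\psi$ give $\psi(k')\ge\theta\psi(k)$. The outcome $(k',1,\psi(k'))$ therefore gives her
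$$\theta v-\psi(k')\le\theta\big(v-\psi(k)\big)\le\big(v-\psi(k)\big)^+,$$
which proves IC. \hfill$\blacksquare$

\subsection{Proof of Proposition \ref{prop:exact}.}

Let $s(k):=R'(\rho^*|k)$ and $S(\kappa):=\int_\kappa^1s(k)g_k(k)\,dk$, so that $S(0)=S(1)=0$. Inequality (\ref{eq:bound}) was derived from {\sc Condition A} alone, so it applies here.

Suppose (\ref{eq:exact}) holds, and take any IC and IR mechanism. As $\mu$ is nondecreasing, each set $\{k:\mu(k)>t\}$ differs from an interval $(\kappa_t,1]$, with $\kappa_t\in[0,1]$, by at most one point. Writing $\mu(k)=\int_0^1\mathbf{1}\{\mu(k)>t\}\,dt$, we get
$$\E_k\big[s(k)\mu(k)\big]=\int_0^1S(\kappa_t)\,dt\le0.$$
Now (\ref{eq:bound}) with $c=0$ gives $\Pi(f,p)\le\bar R(\rho^*)$.

Conversely, suppose $S(\kappa)>0$ for some $\kappa\in(0,1)$. For $0<\varepsilon<1-\rho^*$, let
$$\psi_\varepsilon(k):=\min\big\{\rho^*+\varepsilon,\ \rho^*\max\{1,k/\kappa\}\big\}.$$
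Then $\psi_\varepsilon(k)$ is nondecreasing and $\psi_\varepsilon(k)/k$ is nonincreasing, so these prices define an IC and IR mechanism by Proposition \ref{prop:ic}. The quotient $(\psi_\varepsilon(k)-\rho^*)/\varepsilon$ lies in $[0,1]$ and tends to $\mathbf{1}\{k>\kappa\}$ as $\varepsilon\to0$. By the slope bound in footnote \ref{fn:slope} and bounded convergence, the revenue is
$$\E_k\,R\big(\psi_\varepsilon(k)\,|\,k\big)=\bar R(\rho^*)+\varepsilon S(\kappa)+o(\varepsilon).$$
For small $\varepsilon$ this exceeds the revenue of every {\sc posted price} mechanism. \hfill$\blacksquare$

\end{document}
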